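\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ws}{\mathrm{ws}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Homological dimension of topological abelian groups]{Nummela's conjecture and the homological dimension of topological abelian groups}
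\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22A05, 18G20, 18G25; Secondary 22B05, 54H11, 05D10, 11D61}
\keywords{Topological abelian group, free topological group, pro-Lie group, projective dimension, continuous section, unit equation, Ramsey theory, condensed abelian group}

\begin{abstract}
In this paper, we determine the homological dimension of the category of topological abelian groups with respect to the extensions that have a continuous section. Nummela conjectured in 1973 that this dimension is greater than $1$. We prove that it is infinite, and that every $n$ with $1\leq n\leq\infty$ is the projective dimension of a Hausdorff group topology on $\Q$. We also prove that a locally compact or metrizable abelian group has finite projective dimension only if it is discrete. These results disprove the assertions, published by Nummela and by Mack, Morris, and Ordman, that compact abelian groups and abelian $k_\omega$-groups have projective dimension at most $1$. Finally, we show that every nonzero pro-Lie Polish abelian group $H$ has infinite injective dimension, although $\Ext^n(G,H)$ vanishes for $n\geq 2$ whenever $G$ is locally compact and Polish.
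\end{abstract}

\maketitle

\section{Introduction}

In this paper, we study the homological dimension of the category of topological abelian groups. Every such group $G$ is a quotient of the \emph{free topological abelian group} $A(G)$ on its underlying space, and the quotient map has a continuous section. An extension with a continuous section, which need not be additive, is called \emph{weak-split}. These are the extensions described by continuous cocycles, and they form an exact structure for which the free groups are projective. One thus has projective resolutions, functors $\Ext^n_\ws$, and projective and injective dimensions for arbitrary topological abelian groups. A discrete group has projective dimension at most $1$, because subgroups of free abelian groups are free. We determine how much of this fact survives in the presence of a topology.

The classical results suggest that a good deal should survive. The homological algebra of locally compact abelian groups was developed by Moskowitz \cite{Mo}, and Fulp and Griffith \cite{FG} proved that this category has homological dimension $1$; see also the work of Hoffmann and Spitzweck \cite{HS}. Casarosa, Codenotti, and Lupini \cite{CCL} proved that the category of pro-Lie Polish abelian groups has enough projectives and homological dimension $1$, and that its injective objects are the countable products of copies of $\R$ and $\T$. These works admit all extensions but restrict the class of groups. The two settings overlap, since an extension of Polish abelian groups with non-Archimedean quotient is always weak-split.

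Projectivity in the unrestricted category was considered by Hall \cite{Ha}, and projective dimension by Nummela \cite{Nu} and by Mack, Morris, and Ordman \cite{MMO}. The last two papers prove that the kernel of the canonical map from the (non-abelian) free topological group on $G$ onto $G$ is again free when $G$ is compact or a $k_\omega$-group, respectively. They also state the abelian analogue, and deduce that every compact abelian group, and indeed every abelian $k_\omega$-group, has projective dimension at most $1$. Nummela conjectured that this bound does not hold for all topological abelian groups.

Weak-split extensions have since been studied in \cite{BCDT,FHH}, and their derived functors in recent work of Hern\'andez-Paricio \cite{HP}. He points out that the abelian statements in \cite{Nu,MMO} are given there without proof. He also poses Nummela's conjecture as an open problem, noting that no group of projective dimension greater than $1$ is known.

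We prove Nummela's conjecture, and show that \emph{every} value of the projective dimension occurs. The examples are explicit. Give $\Z[1/6]$ the finest group topology in which the numbers $2^a3^b$, for $(a,b)\in\Z^2$, converge to zero. Then
\[
\Ext^2_\ws(\Z[1/6],\Z)\cong\Z[1/6],
\]
and the same construction with $n$ primes gives a countable $k_\omega$-group of projective dimension exactly $n$ (Theorem \ref{Theorem:finite}). This is an instance of a general comparison (Theorem \ref{Theorem:comparison}). Under a mixing condition and a finiteness condition, a module over a group ring carries a natural topology whose groups $\Ext^n_\ws$ are computed by the free resolutions of the module.

We then show that every non-discrete locally compact or metrizable abelian group has \emph{infinite} projective dimension (Theorem \ref{Theorem:infinite}). This applies to $\R$, to all infinite compact abelian groups, and to all non-discrete pro-Lie Polish abelian groups. The abelian assertions of \cite{Nu,MMO} on projective dimension are therefore false. Their results on non-abelian groups, and the theorem of \cite{MMO} that free groups on $k_\omega$-spaces are $k_\omega$-spaces, are not affected. The same argument shows that these groups have infinite projective dimension as condensed abelian groups (Corollary \ref{Corollary:condensed}).

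Finally, we consider pro-Lie groups as coefficients. Every nonzero abelian group that is locally compact or pro-Lie Polish has infinite injective dimension (Theorem \ref{Theorem:injective}), including the injective objects of \cite{Mo,CCL}. Nevertheless, a part of the assertion of Nummela is true: we prove that $\Ext^n_\ws(G,H)=0$ for $n\geq2$ when $G$ is locally compact Polish and $H$ is pro-Lie Polish (Theorem \ref{Theorem:vanishing}).

The groups of finite dimension carry topologies determined by sequences, in the sense of Protasov and Zelenyuk \cite{PZ}, and we analyze them through the finiteness theorem for unit equations \cite{ESS}. Unit equations were used by Higasikawa and by Skresanov to prove that topologies of this kind are Hausdorff (see \cite{Sk}), and by Schmidt and Ward \cite{SW} to prove mixing of all orders for algebraic actions. The theorem on infinite dimension rests on an integral substitute for the vanishing of bounded cohomology of amenable groups, in which the Graham--Rothschild theorem \cite{GR} replaces the invariant mean. It can be seen as a higher-degree form of Dudley's theorem \cite{Du} on homomorphisms into free abelian groups.

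There are four further sections. Section \ref{Section:background} collects the background on free groups and weak-split extensions. Section \ref{Section:finite} treats the groups of finite projective dimension, and Section \ref{Section:infinite} those of infinite projective dimension. Section \ref{Section:pro-Lie} contains the results on pro-Lie coefficients.

\section{Topological groups background\label{Section:background}}

\subsection{Free topological abelian groups}

Topological groups are abelian and Hausdorff, except that the topologies defined in Section \ref{Section:finite} will have to be proved Hausdorff. For topological groups, $\Hom$ denotes the group of continuous homomorphisms. We put $\T=\R/\Z$.

Let $X$ be a Tychonoff space with base point $\ast$. The (Graev) free topological abelian group $A(X)$ is the free abelian group on the symbols $[x]$ for $x\in X\setminus\{\ast\}$, with $[\ast]=0$, endowed with the finest group topology that makes $x\mapsto[x]$ continuous. It is Hausdorff, and $\Hom(A(X),H)$ is the group $C_\ast(X,H)$ of continuous pointed maps $X\to H$; see \cite[Chapter 7]{AT}. A topological group is pointed at $0$, and $X_+$ denotes $X$ with an isolated base point added.

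For an element $a=\sum_x a_x[x]$ of a free abelian group with a given basis, we put $\|a\|=\sum_x|a_x|$ and $\supp a=\{x:a_x\neq0\}$. A \emph{restriction} of $a$ is an element obtained by replacing some of its coefficients with $0$.

A \emph{$k_\omega$-space} is a Hausdorff space that is the union of an increasing sequence of compact sets $X_j$ which determine its topology. Every compact subset is then contained in some $X_j$. Closed subspaces, finite products, and Hausdorff quotients of $k_\omega$-spaces are $k_\omega$-spaces, with the evident decompositions. If $X$ is a $k_\omega$-space then so is $A(X)$, with the decomposition
\[
\{a\in A(X):\|a\|\leq j,\ \supp a\subseteq X_j\},\qquad j\in\omega;
\]
see \cite{MMO} and \cite[Section 7.4]{AT}.

A subset $B$ of a space $X$ is \emph{bounded} if every continuous function $X\to\R$ is bounded on $B$. Continuous maps preserve bounded sets. By a theorem of Tkachenko \cite{Tk}, a product of bounded subsets of topological groups is bounded in the product group. In particular, sums and differences of bounded subsets of a topological group are bounded. The following lemma is well known \cite[Section 7.5]{AT}.

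\begin{lemma}\label{Lemma:bounded}
If $B\subseteq A(X)$ is bounded, then $\sup_{a\in B}\|a\|<\infty$, and $\bigcup_{a\in B}\supp a$ is bounded in $X$.
\end{lemma}

\begin{proof}
We extend pointed functions on $X$ linearly to $A(X)$. The number $\|a\|$ is the norm of $a$ as a functional on the Banach space of bounded elements of $C_\ast(X,\R)$. The first assertion thus follows from the uniform boundedness principle.

Suppose that a nonnegative $u\in C_\ast(X,\R)$ is unbounded on the union of the supports. Choose $a_n\in B$ and points $x_n$ maximizing $u$ on $\supp a_n$, with $u(x_0)>1$ and $u(x_{n+1})>u(x_n)+2$. Let $U_n$ be an open neighborhood of $x_n$ on which $|u-u(x_n)|<1$ and which contains no other point of $\supp a_n$. The sets $U_n$ form a locally finite family, and $U_n$ misses $\ast$ and $\supp a_j$ for $j<n$. Recursively choose continuous functions $h_n$ vanishing outside $U_n$ with $(h_0+\cdots+h_n)(a_n)=n$. Then $h=\sum_nh_n$ is continuous and $h(a_n)=n$, so $B$ is not bounded.
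\end{proof}

\subsection{Weak-split extensions}

A sequence $K\to P\to G$ of topological groups is a \emph{weak-split extension} if $K$ is the kernel of $\pi:P\to G$, with the subspace topology, and $\pi$ has a continuous section $s$. One can assume that $s(0)=0$, in which case $a\mapsto a-s\pi(a)$ is a continuous retraction of $P$ onto $K$.

Weak-split extensions form an exact structure in the sense of \cite{Bu}, whose projective objects are the direct summands of the groups $A(X)$ \cite[Propositions 1, 2, and 4]{HP}. Every group $G$ has a \emph{canonical resolution} $P_\bullet\to G$, obtained by splicing the weak-split extensions
\[
K_{i+1}\to P_i=A(K_i)\to K_i,\qquad K_0=G.
\]
The group $\Ext^n_\ws(G,H)$ is the $n$-th cohomology group of $\Hom(P_\bullet,H)$. It can be computed from any projective resolution, and weak-split extensions induce long exact sequences in both variables.

The \emph{projective dimension} $\pd G$ is the least length of a projective resolution of $G$. For $G\neq0$ it equals the supremum of the $n$ such that $\Ext^n_\ws(G,-)\neq0$. This is the dimension considered in \cite{Nu,MMO}, and it does not change if non-Hausdorff groups are admitted \cite[Proposition 11]{HP}. The \emph{injective dimension} of $H$ is the supremum of the $n$ such that $\Ext^n_\ws(-,H)\neq0$. The \emph{homological dimension} of the category is the supremum of all projective dimensions.

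\subsection{Condensed abelian groups}

This subsection is only needed for Corollary \ref{Corollary:condensed} and Theorem \ref{Theorem:vanishing}. We refer to \cite{Sc} for the theory of Clausen and Scholze, and write $\underline{G}$ for the condensed abelian group associated with a topological group $G$. A weak-split extension induces a short exact sequence of condensed abelian groups. We recall the following standard fact.

\begin{lemma}\label{Lemma:free-condensed}
For a compact Hausdorff space $X$, the free condensed abelian group $\Z[\underline X]$ is $\underline{A(X_+)}$.
\end{lemma}

\begin{proof}
A continuous map from a profinite set $S$ to $A(X_+)$ takes values in the image of the compact space $(X\sqcup-X\sqcup\{0\})^j$ under summation, for some $j$. It lifts to this space after passing to a cover of $S$. Hence the natural map $\Z[\underline X]\to\underline{A(X_+)}$ is an epimorphism.

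Suppose that $f_i:S\to X$ are finitely many continuous maps with $\sum_in_i[f_i(s)]=0$ for every $s$. Consider the partitions of the index set into blocks on each of which the $n_i$ add up to zero. Each of them determines the closed set of points at which the $f_i$ agree within every block. These finitely many closed sets cover $S$, and the formal sum $\sum_in_if_i$ vanishes on each of them. Hence the map is a monomorphism.
\end{proof}

\section{Groups of finite projective dimension\label{Section:finite}}

In this section we establish the following theorem.

\begin{theorem}\label{Theorem:finite}
Let $n\geq1$, let $p_1,\ldots,p_n$ be distinct primes, and let $M=\Z[1/(p_1\cdots p_n)]$. Give $M$ the finest group topology in which $p_1^{a_1}\cdots p_n^{a_n}\to0$ as $a\to\infty$ in $\Z^n$. Then $M$ is a Hausdorff $k_\omega$-group with $\pd M=n$, and
\[
\Ext^i_\ws(M,\Z)\cong
\begin{cases}
\Z[1/(p_1\cdots p_n)]&\text{if }i=n,\\
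0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\subsection{The orbit topology of a module}

Let $\Gamma$ be a countably infinite discrete group, not necessarily abelian, and let $\Lambda=\Z[\Gamma]$. Modules are left $\Lambda$-modules. We write $\gamma\to\infty$ for convergence along the cofinite filter of $\Gamma$.

\begin{definition}
The \emph{orbit topology} on a module $M$ is the finest group topology such that $\gamma m\to0$ as $\gamma\to\infty$, for every $m\in M$. The module $M$ is \emph{mixing of all orders} if, whenever $m,m_1,\ldots,m_r\in M$ satisfy
\[
m=\gamma_{1,k}m_1+\cdots+\gamma_{r,k}m_r\qquad\text{for all }k\in\omega,
\]
where $\gamma_{i,k}\to\infty$ as $k\to\infty$ for each $i$, one has $m=0$.
\end{definition}

The terminology comes from the dual action on the compact group $\widehat M$; see \cite{SW}. The condition is clearly necessary for the orbit topology to be Hausdorff. It holds for $\Lambda$, and passes to submodules and finite direct sums.

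In the definition of the orbit topology it suffices to let $m$ range over a set of generators. Module homomorphisms are continuous for the orbit topologies, and surjective ones are quotient maps. A free module $F$ of finite rank is the group $A(S)$, where $S$ is the one-point compactification of its standard $\Z$-basis, pointed at infinity. Thus $F$ is projective, and it is a $k_\omega$-space with respect to the sets $F_L=\{a:\|a\|\leq L\}$. On the compact set $F_L$ the topology is that of coefficientwise convergence, because the coefficient functionals are continuous. In particular $F$ is sequential, and a sequence in $F$ is null if and only if its norms are bounded and each coefficient is eventually zero.

\begin{lemma}\label{Lemma:clusters}
Every null sequence in $F$ has a subsequence of the form $a_k=\sum_{i=1}^r\gamma_{i,k}b_i$, where $b_1,\ldots,b_r\in F$ are fixed, $\gamma_{i,k}\to\infty$ for each $i$, and $\gamma_{i,k}^{-1}\gamma_{j,k}\to\infty$ for $i\neq j$.
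\end{lemma}

\begin{proof}
After passing to a subsequence, write $a_k=\sum_{j=1}^t\eta_{j,k}e_j$ without cancellation, where $\eta_{j,k}\in\Gamma$ and each $e_j$ is a fixed free generator of $F$ or the negative of one. Then $\eta_{j,k}\to\infty$. After passing to a further subsequence, each sequence $\eta_{j,k}^{-1}\eta_{j',k}$ is constant or tends to infinity. The first alternative defines an equivalence relation on the indices. Collect the terms in each class, and factor out $\eta_{j,k}$ for one representative $j$ of the class.
\end{proof}

\begin{proposition}\label{Proposition:orbit}
Suppose that $M$ is mixing of all orders, and that $\pi:F\to M$ is a surjective module homomorphism, where $F$ is free of finite rank. Let $N$ be its kernel. With respect to the orbit topologies, $M$ is a Hausdorff $k_\omega$-group and $N\to F\to M$ is a weak-split extension.
\end{proposition}

\begin{proof}
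\emph{The subgroup $N$ is closed.} Suppose that $a_k\in N$ converges to $a\in F$. Applying Lemma \ref{Lemma:clusters} to $a-a_k$ gives $\pi(a)=\sum_i\gamma_{i,k}\pi(b_i)$ along a subsequence, whence $\pi(a)=0$. Since $F$ is sequential, $N$ is closed. Therefore $M$ is a Hausdorff $k_\omega$-space with respect to the sets $M_L=\pi(F_L)$. These are countable and compact, and hence metrizable.

\emph{The subspace topology of $N$ is its orbit topology.} The orbit topology is finer, and the subspace topology is sequential. It therefore suffices to prove that a sequence in $N$ that is null in $F$ has a subsequence that is null in the orbit topology of $N$. Take a subsequence $a_k=\sum_i\gamma_{i,k}b_i$ as in Lemma \ref{Lemma:clusters}. For every $i$ and $k$ we have
\[
\pi(b_i)=-\sum_{j\neq i}\gamma_{i,k}^{-1}\gamma_{j,k}\pi(b_j).
\]
The mixing condition gives $\pi(b_i)=0$. Thus each $b_i$ belongs to $N$, and $a_k\to0$ in the orbit topology of $N$.

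\emph{Null sequences lift to null sequences.} Let $m_k\to0$ in $M$, and let $a_k$ be a preimage of $m_k$ of least norm. All the $m_k$ lie in some $M_L$, so all the $a_k$ lie in the compact set $F_L$. If a subsequence of $(a_k)$ converges to $a$, then $\pi(a)=0$ and $\|a_k-a\|=\|a_k\|-\|a\|$ for all large $k$ in this subsequence. By minimality $a=0$. Hence $a_k\to0$.

\emph{There is a continuous section.} Observe first that every accumulation point of $M_L$ lies in $M_{L-1}$. Indeed, it is the image of an accumulation point of $F_L$, and the latter has norm less than $L$. We define $s$ on $M_L$ by recursion on $L$, starting from $s(0)=0$.

Suppose that $s$ is a continuous section over $M_{L-1}$. The points of $M_L\setminus M_{L-1}$ are isolated in $M_L$. If there are finitely many, extend $s$ by choosing arbitrary preimages. Otherwise enumerate them as $(m_k)$. Fix a metric on $M_L$, and let $r_k$ be a point of $M_{L-1}$ nearest to $m_k$. By compactness the distance from $m_k$ to $r_k$ tends to $0$, and hence $m_k-r_k\to0$. Lift this sequence to a null sequence $(a_k)$, and put $s(m_k)=s(r_k)+a_k$. If a subsequence of $(m_k)$ converges to $m$, then so does the corresponding subsequence of $(r_k)$, and $s(m_k)\to s(m)$ along it. Thus $s$ is continuous on $M_L$. As the sets $M_L$ determine the topology of $M$, the resulting section is continuous.
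\end{proof}

\subsection{Comparison with extensions of modules}

For a topological abelian group $H$, let $c_0(\Gamma,H)$ be the group of functions $\varphi:\Gamma\to H$ that tend to $0$ at infinity. It is a module under $(\gamma\varphi)(\eta)=\varphi(\eta\gamma)$. If $H$ is discrete, then $c_0(\Gamma,H)\cong\Lambda\otimes H$.

\begin{theorem}\label{Theorem:comparison}
Suppose that $M$ is mixing of all orders and has a resolution by free modules of finite rank. Give $M$ the orbit topology. Then
\[
\Ext^i_\ws(M,H)\cong\Ext^i_\Lambda(M,c_0(\Gamma,H))
\]
for all $i$, naturally in the topological abelian group $H$. In particular $\Ext^i_\ws(M,\Z)\cong\Ext^i_\Lambda(M,\Lambda)$. If the projective dimension of the module $M$ is finite, then it is equal to $\pd M$.
\end{theorem}

\begin{proof}
Let $F^{(\bullet)}\to M$ be such a resolution. Its syzygies are submodules of free modules of finite rank, and so they are mixing of all orders. By Proposition \ref{Proposition:orbit}, the resolution is obtained by splicing weak-split extensions. Hence it is a projective resolution of the topological group $M$. For a free module $F$ of finite rank, sending $u:F\to H$ to the map $a\mapsto(u(\gamma a))_{\gamma\in\Gamma}$ gives a natural isomorphism
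\[
\Hom(F,H)\cong\Hom_\Lambda(F,c_0(\Gamma,H)).
\]
Taking cohomology proves the first assertion.

Suppose that $M\neq0$ has projective dimension $n<\infty$ as a module. Its $n$-th syzygy is a direct summand of a free module of finite rank, and hence a projective topological group. Thus $\pd M\leq n$. The functor $\Ext^n_\Lambda(M,-)$ is nonzero, is right exact, and commutes with direct sums. Therefore $\Ext^n_\Lambda(M,\Lambda)\neq0$, and $\pd M\geq n$.
\end{proof}

When $\Gamma=\Z^n$, the ring $\Lambda=\Z[t_1^{\pm1},\ldots,t_n^{\pm1}]$ is Noetherian of finite global dimension. In this case the two projective dimensions agree for every finitely generated module whose orbit topology is Hausdorff.

\subsection{Unit equations}

We use the finiteness theorem for unit equations, due to Evertse and to van der Poorten and Schlickewei, in the following form \cite[Theorem 1.1]{ESS}. If $\Delta\subseteq\C^\times$ is a finitely generated subgroup and $c_1,\ldots,c_r\in\C^\times$, then the equation $c_1x_1+\cdots+c_rx_r=1$ has only finitely many solutions in $\Delta^r$ for which no nonempty subsum of the left-hand side vanishes.

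The quadratic polynomials in the next proposition will be used in Section \ref{Section:pro-Lie}.

\begin{proposition}\label{Proposition:Koszul}
Let $\Gamma=\Z^n$ with $n\geq1$, and let $p_1,\ldots,p_n$ be distinct primes. For each $j$, let $f_j$ be either $t_j-p_j$ or $p_jt_j^2-t_j+p_j$. Then $M=\Lambda/(f_1,\ldots,f_n)$ is a Hausdorff $k_\omega$-group in the orbit topology, $\pd M=n$, and
\begin{equation}\label{Equation:top}
\Ext^n_\ws(M,H)\cong c_0(\Gamma,H)\Big/\sum_{j=1}^nf_j\,c_0(\Gamma,H)
\end{equation}
naturally in $H$. Furthermore, $\Ext^n_\ws(M,D)\cong M\otimes D$ for discrete $D$, and $\Ext^i_\ws(M,\Z)=0$ for $i\neq n$.
\end{proposition}

\begin{proof}
The module $M$ is the tensor product over $\Z$ of the groups $\Z[t_j^{\pm1}]/(f_j)$, which are nonzero and torsion-free because the $f_j$ are primitive nonunits. By the K\"unneth formula, the Koszul complex of $(f_1,\ldots,f_n)$ is a free resolution of $M$ of length $n$.

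Since $M$ is torsion-free and each $f_j$ has simple roots, $M$ embeds into $M\otimes\C\cong\bigoplus_\zeta\C_\zeta$. Here $\zeta=(\zeta_1,\ldots,\zeta_n)$ ranges over the tuples with $f_j(\zeta_j)=0$, and $\gamma\in\Z^n$ acts on $\C_\zeta=\C$ as multiplication by $\zeta^\gamma=\zeta_1^{\gamma_1}\cdots\zeta_n^{\gamma_n}$.

Fix $\zeta$, and let $v_j$ be an extension of the $p_j$-adic valuation to the algebraic numbers. For $i\neq j$ we have $v_j(\zeta_i)=0$, since the leading and constant coefficients of $f_i$ are $v_j$-units. On the other hand $v_j(\zeta_j)\neq0$, since $\zeta_j=p_j$ or $\zeta_j=p_j(\zeta_j^2+1)$. Hence $\gamma\mapsto\zeta^\gamma$ is injective.

Suppose that $0\neq m=\sum_i\zeta^{\gamma_{i,k}}m_i$ in $\C$ for all $k$, where $\gamma_{i,k}\to\infty$ for each $i$. For each $k$, delete a maximal vanishing subsum. What remains is a nonempty sum with no nonempty vanishing subsum, and for infinitely many $k$ it involves the same indices. After division by $m$, this gives infinitely many solutions of a single unit equation, which is impossible. Thus each $\C_\zeta$, and hence $M$, is mixing of all orders.

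The Koszul complex gives $\Ext^n_\Lambda(M,W)\cong W/\sum_jf_jW$ for every module $W$. By its self-duality, $\Ext^i_\Lambda(M,\Lambda)=0$ for $i\neq n$. All the assertions now follow from Proposition \ref{Proposition:orbit} and Theorem \ref{Theorem:comparison}.
\end{proof}

Theorem \ref{Theorem:finite} is the case of Proposition \ref{Proposition:Koszul} in which $f_j=t_j-p_j$ for every $j$.

\begin{corollary}\label{Corollary:values}
The category of topological abelian groups has infinite homological dimension with respect to weak-split extensions. Moreover, for every integer $n\geq1$:
\begin{enumerate}
\item $\Q$ has a Hausdorff group topology of projective dimension $n$;
\item the free topological abelian group on a convergent sequence has a closed subgroup of projective dimension $n-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $M$ be as in Theorem \ref{Theorem:finite}. For (1), topologize $\Q$ by declaring $M$ to be an open subgroup. The extension $M\to\Q\to\Q/M$ is weak-split and $\pd(\Q/M)\leq1$. Hence $\Ext^i_\ws(\Q,H)\to\Ext^i_\ws(M,H)$ is surjective for $i\geq1$ and bijective for $i\geq2$. For (2), take the kernel of $\Lambda\to M$.
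\end{proof}

\section{Groups of infinite projective dimension\label{Section:infinite}}

We now turn to the groups that occur in the classical theory.

\begin{theorem}\label{Theorem:infinite}
Suppose that a topological abelian group $G$ has a non-discrete subgroup that is locally compact, pseudocompact, or metrizable. Then $\pd G=\infty$.
\end{theorem}

As this contradicts statements in \cite{Nu,MMO}, we first verify a special case of the contradiction by hand.

\begin{example}
Let $G$ be an infinite compact group of exponent $2$, and let $K$ be the kernel of $A(G)\to G$. Suppose that $\pd G\leq1$. Then $\pi:A(K)\to K$ has a section $\sigma$ that is a continuous homomorphism. Let $u(g)$ be the reduction of $\sigma(2[g])$ modulo $2A(K)$. The map $u$ is additive, because $2[g]+2[h]-2[g+h]\in2K$. It is injective, because $\sigma(2[g])=2a$ implies $[g]=\pi(a)\in K$, and hence $g=0$. By Lemma \ref{Lemma:bounded}, there is an $L$ such that each $u(g)$ has at most $L$ nonzero coordinates. In a finite group of vectors over $\Z/2$, a coordinate that is not identically zero is nonzero on half of the vectors. Hence a finite subgroup of $u(G)$ involves at most $2L$ coordinates, and has at most $2^{2L}$ elements. This is impossible, so $\pd G\geq2$.
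\end{example}

\subsection{A Ramsey theorem for cocycles}

We identify $N\in\omega$ with $\{0,\ldots,N-1\}$. Let $T_k(N)$ be the set of $k$-tuples of pairwise disjoint nonempty subsets of $N$; in particular $T_0(N)$ is a singleton. For $V=(V_0,\ldots,V_{d-1})\in T_d(N)$ and $s\subseteq d$, put $V_s=\bigcup_{i\in s}V_i$. Applying $s\mapsto V_s$ to each entry gives maps $V_\ast:T_k(d)\to T_k(N)$. We call $V$ \emph{increasing} if $\min V_0<\cdots<\min V_{d-1}$. In this case $V_\ast$ preserves the relative order of the minima of the entries.

We use two classical results.
\begin{itemize}
\item The Graham--Rothschild theorem \cite{GR}: given $m\leq d$ and $r$, there is an $N$ such that, for every coloring of the increasing elements of $T_m(N)$ with $r$ colors, there is an increasing $V\in T_d(N)$ for which $V_\ast W$ has the same color for all increasing $W\in T_m(d)$.
\item The sunflower lemma \cite{ER}: given $L$, every sufficiently long finite sequence of sets of size at most $L$ has three terms whose pairwise intersections are all equal.
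\end{itemize}
The device of coloring by intersection patterns in the next proof is familiar from canonical Ramsey theory; compare \cite{PV}.

\begin{lemma}\label{Lemma:sunflower}
Given $k\geq1$, $\ell\geq2$, and $L,d\in\omega$, there is an $N$ with the following property. Suppose that $E$ assigns a set of size at most $L$ to each element of $T_k(N)$. Then there are $(U_0,\ldots,U_{\ell-1},B_0,\ldots,B_{d-1})\in T_{\ell+d}(N)$ and sets $Z_g$, for $g\in T_{k-1}(d)$, such that
\[
E(U_i\cup B_s,B_\ast g)\cap E(U_j\cup B_s,B_\ast g)=Z_g
\]
whenever $i\neq j$ and $s\subseteq d$ is a possibly empty set disjoint from the entries of $g$.
\end{lemma}

\begin{proof}
We may increase $\ell$. Assume then that $\ell\geq k+3$, and that the sunflower lemma applies to sequences of length $\ell$. Put $D=\ell+d(L+1)$. For $k\leq m\leq k+3$, define the \emph{type} of $V\in T_m(N)$ to be the function
\[
T_k(m)^3\to\{0,\ldots,L\},\qquad(t,t',t'')\mapsto|E(V_\ast t)\cap E(V_\ast t')\cap E(V_\ast t'')|.
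\]
The number of types is bounded in terms of $k$ and $L$. For $N$ large enough, we can apply the Graham--Rothschild theorem successively for the four values of $m$, and pull $E$ back along the resulting increasing element of $T_D(N)$. We can thus assume that $E$ is defined on $T_k(D)$ and that:
\begin{itemize}
\item[$(\dagger)$] for $k\leq m\leq k+3$, the type of $V\in T_m(D)$ depends only on the relative order of the minima of its entries.
\end{itemize}

Put $U_i=\{i\}$ for $i<\ell$. Fix $g\in T_{k-1}(D)$ with entries contained in $D\setminus\ell$. Call $s\subseteq D\setminus\ell$ \emph{available} if it is disjoint from the entries of $g$, and put $E_i(s)=E(\{i\}\cup s,g)$ for such $s$ and $i<\ell$. In the tuples below, an entry $s$ is to be omitted when it is empty.

Apply $(\dagger)$ to the tuples $(\{i\},\{j\},\{h\},s,g)$ with $i<j<h<\ell$. The sizes of the three pairwise intersections of $E_i(s),E_j(s),E_h(s)$, and the size of their common intersection, do not depend on $i<j<h$. By the sunflower lemma these four numbers are equal for one triple, and hence for all triples. It follows that
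\[
E_i(s)\cap E_j(s)=Z(s):=\bigcap_{h<\ell}E_h(s)\qquad\text{for all }i\neq j.
\]

We claim that, for disjoint available sets $s$ and $s'$,
\begin{equation}\label{Equation:kernels}
Z(s)\subseteq Z(s\cup s')\qquad\text{and}\qquad Z(s)\cap Z(s')=Z(\varnothing).
\end{equation}
For distinct $i,j,h<\ell$, the tuples $(\{i\},\{j\},\{h\},s,g)$ and $(\{i\}\cup s',\{j\},\{h\},s,g)$ have the same type. Hence $|E_i(s\cup s')\cap Z(s)|=|Z(s)|$. As $i$ is arbitrary, this proves the first assertion. In particular,
\[
Z(\varnothing)\subseteq Z(s)\cap Z(s')\subseteq E_0(s)\cap E_1(s').
\]
The tuples $(\{0\},\{1\},g)$ and $(\{0\}\cup s,\{1\}\cup s',g)$ have the same type, so the two outer sets have the same size. This proves the second assertion.

Divide $D\setminus\ell$ into consecutive intervals $I_0,\ldots,I_{d-1}$ of length $L+1$, and put $B_j=\{\min I_j\}$. Suppose that the entries of $g$, and a nonempty available set $s$, are unions of sets $B_j$. It remains to show that $Z(s)=Z(\varnothing)$. Let $I_j$ be the interval containing $\min s$. Then $I_j$ is available, and $|Z(\{y\})|=|Z(s)|$ for every $y\in I_j$ by $(\dagger)$. By \eqref{Equation:kernels}, the $L+1$ sets $Z(\{y\})\setminus Z(\varnothing)$ for $y\in I_j$ are pairwise disjoint subsets of $Z(I_j)$, which has at most $L$ elements. One of them is therefore empty. Thus $|Z(s)|=|Z(\varnothing)|$, and $Z(s)=Z(\varnothing)$.
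\end{proof}

For an abelian group $G$ and a function $b:T_{k-1}(N)\to G$, define $\delta b:T_k(N)\to G$ by the usual formula for group cohomology with trivial coefficients:
\[
\delta b(s_1,\ldots,s_k)=b(s_2,\ldots,s_k)+\sum_{j=1}^{k-1}(-1)^jb(s_1,\ldots,s_j\cup s_{j+1},\ldots,s_k)+(-1)^kb(s_1,\ldots,s_{k-1}).
\]
Then $\delta\delta=0$, and $\delta$ commutes with precomposition by the maps $V_\ast$. Notice that $\delta=0$ on functions on $T_0(N)$.

\begin{lemma}\label{Lemma:primitive}
Given $k\geq1$ and $L,d\in\omega$, there is an $N$ with the following property. Let $P$ be a free abelian group with a given basis $X$, and let $c:T_k(N)\to P$ satisfy $\delta c=0$ and $\|c(t)\|\leq L$ for all $t$. Then there are $B\in T_d(N)$ and $b:T_{k-1}(d)\to P$ such that $c\circ B_\ast=\delta b$, and every value of $b$ is a restriction of a value of $c$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{Lemma:sunflower} with $\ell=2L(k+1)+2$ to
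\[
E(t)=\{(x,c(t)_x):x\in\supp c(t)\}.
\]
As $Z_g\subseteq E(U_0,B_\ast g)$, the set $Z_g$ lists the nonzero coefficients of a restriction $b(g)$ of $c(U_0,B_\ast g)$. Fix $x\in X$, and fix $g$ and $s$ as in Lemma \ref{Lemma:sunflower}. Then
\begin{equation}\label{Equation:majority}
c(U_i\cup B_s,B_\ast g)_x=b(g)_x\qquad\text{for all but at most }2L\text{ values of }i.
\end{equation}
Indeed, if $b(g)_x\neq0$ then equality holds for every $i$. If $b(g)_x=0$, then each of the $2L$ pairs $(x,v)$ with $0<|v|\leq L$ belongs to $E(U_i\cup B_s,B_\ast g)$ for at most one $i$.

Let $(s_1,\ldots,s_k)\in T_k(d)$, and write $S_j=B_{s_j}$. The identity $\delta c(U_i,S_1,\ldots,S_k)=0$ reads
\begin{align*}
c(S_1,\ldots,S_k)={}&c(U_i\cup S_1,S_2,\ldots,S_k)+\sum_{j=1}^{k-1}(-1)^jc(U_i,S_1,\ldots,S_j\cup S_{j+1},\ldots,S_k)\\
&+(-1)^kc(U_i,S_1,\ldots,S_{k-1}).
\end{align*}
Given $x$, the choice of $\ell$ provides an $i$ for which the equality in \eqref{Equation:majority} holds for all $k+1$ terms on the right. Hence $c(S_1,\ldots,S_k)_x=\delta b(s_1,\ldots,s_k)_x$.
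\end{proof}

\subsection{An obstruction to finite resolutions}

A \emph{bornological group} is an abelian group with a family of subsets, called bounded, that contains the singletons and is closed under subsets, finite unions, and differences $B-B'$. Morphisms are homomorphisms that preserve bounded sets. A short exact sequence $K\to P\to G$ of bornological groups is \emph{strict} if every subset of $K$ that is bounded in $P$ is bounded in $K$, and every bounded subset of $G$ is the image of a bounded subset of $P$.

\begin{definition}
A bornological group is \emph{sparse} if it is free on a basis such that, for every bounded set $B$, the norm is bounded on $B$ and the set of restrictions of elements of $B$ is bounded.

A bornological group $G$ \emph{has large cubes} if it has a bounded set $B$ such that, for every $N$, there are $g_0,\ldots,g_{N-1}\in G$ with $\sum_{i\in s}g_i\in B\setminus\{0\}$ for all nonempty $s\subseteq N$.
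\end{definition}

\begin{proposition}\label{Proposition:obstruction}
Suppose that $K_0$ has large cubes, and that $K_{i+1}\to P_i\to K_i$ for $i<n$ are strict short exact sequences in which each $P_i$ is a retract of a sparse group. Then $K_n\neq0$.
\end{proposition}

\begin{proof}
For a bornological group $G$, let $\mathrm C^k(G)$ be the group of sequences $c=(c_N)_{N\in\omega}$ of functions $c_N:T_k(N)\to G$ whose values all lie in a single bounded set. The operator $\delta$ makes $\mathrm C^\bullet(G)$ into a complex, whose cohomology we denote by $\mathrm H^\bullet(G)$. A strict short exact sequence of bornological groups gives a short exact sequence of complexes, and hence a long exact sequence in cohomology.

A \emph{substitution} is a sequence $\sigma=(B^{(d)})_{d\in\omega}$ with $B^{(d)}\in T_d(N_d)$ for some numbers $N_d$. It defines a chain map $\sigma^\ast:\mathrm C^\bullet(G)\to\mathrm C^\bullet(G)$ by $(\sigma^\ast c)_d=c_{N_d}\circ B^{(d)}_\ast$. These chain maps are natural in $G$, so they commute with the connecting homomorphisms. They are also closed under composition. Call $\xi\in\mathrm H^k(G)$ \emph{negligible} if $\sigma^\ast\xi=0$ for some substitution $\sigma$.

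If $P$ is sparse and $k\geq1$, then every class in $\mathrm H^k(P)$ is negligible. Indeed, the values of a cocycle have norm at most some $L$. Applying Lemma \ref{Lemma:primitive} for each $d$ yields a substitution and primitives, and the values of all these primitives lie in one bounded set. By naturality the same conclusion holds for retracts of sparse groups.

Since $K_0$ has large cubes, we can choose $g_0,\ldots,g_{N-1}$ for each $N$ as in the definition, and put $c_N(s)=\sum_{i\in s}g_i$. This is a cocycle in $\mathrm C^1(K_0)$, and the same is true of $\sigma^\ast c$ for every $\sigma$. None of these cocycles is zero, while all coboundaries in degree $1$ are zero. Thus $c$ defines a class $\xi_0\in\mathrm H^1(K_0)$ that is not negligible.

Suppose that $i<n$ and that $\xi_i\in\mathrm H^{i+1}(K_i)$ is not negligible. Let $\xi_{i+1}\in\mathrm H^{i+2}(K_{i+1})$ be its image under the connecting homomorphism. If $\sigma^\ast\xi_{i+1}=0$, then $\sigma^\ast\xi_i$ is the image of a class in $\mathrm H^{i+1}(P_i)$. That class is killed by some $\tau^\ast$, whence $\tau^\ast\sigma^\ast\xi_i=0$, a contradiction. By induction $\xi_n$ is not negligible, and in particular $K_n\neq0$.
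\end{proof}

\begin{lemma}\label{Lemma:cubes}
A non-discrete topological abelian group that is locally compact, pseudocompact, or metrizable has large cubes with respect to its bounded sets. In the first and third cases, this is witnessed by a compact set.
\end{lemma}

\begin{proof}
Let $U$ be a zero neighborhood and $N\geq1$. Choose a zero neighborhood $W$ whose $N$-fold sum is contained in $U$. As $W$ is infinite, we can recursively choose $g_j\in W$ outside the finite set $\{-\sum_{i\in s}g_i:s\subseteq j\}$, for $j<N$. All the nonempty subsums then lie in $U\setminus\{0\}$.

In the locally compact case take a fixed compact $U$, and in the pseudocompact case take the whole group. In the metrizable case, take for $U$ the ball of radius $1/N$. The finite sets of subsums obtained for $N=1,2,\ldots$, together with $0$, then form a compact set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem:infinite}]
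Regard each topological abelian group as a bornological group, with the bounded sets of Section \ref{Section:background}. A weak-split extension $K\to P\to G$ is strict, since there are a continuous section $G\to P$ and a continuous retraction $P\to K$.

Each group $A(X)$ is sparse. Indeed, by Lemma \ref{Lemma:bounded}, the elements of a bounded set have norm at most some $L$ and support in some bounded $Y\subseteq X$. Their restrictions lie in the $L$-fold sum of the bounded set $\{0\}\cup\{\pm[y]:y\in Y\}$, and this sum is bounded.

A bounded subset of a subgroup of $G$ is bounded in $G$, so $G$ has large cubes by Lemma \ref{Lemma:cubes}. By Proposition \ref{Proposition:obstruction}, no projective resolution of $G$ terminates.
\end{proof}

In particular, the Euclidean topology on $\Q$ supplies the value $n=\infty$ in Corollary \ref{Corollary:values}(1). We also obtain the projective dimension of every locally compact or metrizable group.

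\begin{corollary}
Let $G$ be a locally compact or metrizable abelian group. Then $\pd G=0$ if $G$ is discrete and free, $\pd G=1$ if $G$ is discrete and not free, and $\pd G=\infty$ otherwise.
\end{corollary}

The Breen--Deligne resolution \cite[Lecture IV]{Sc} resolves a compact abelian group by free condensed abelian groups on compact spaces. The next corollary shows that, for an infinite group, no resolution of this kind is finite, whether or not it is functorial.

\begin{corollary}\label{Corollary:condensed}
Let $G$ be a non-discrete locally compact or metrizable abelian group. Then $\underline G$ has no finite resolution by retracts of direct sums of groups $\Z[\underline X]$ with $X$ compact Hausdorff. In particular, $\underline G$ has infinite projective dimension in the category of condensed abelian groups.
\end{corollary}

\begin{proof}
For a condensed abelian group $M$, call a subset of $M(\ast)$ bounded if it is contained in the image of a map from a profinite set to $M$. For $M=\underline G$ these are the relatively compact sets, so $G$ has large cubes by Lemma \ref{Lemma:cubes}. For a direct sum of groups $\Z[\underline X]$ they are, by Lemma \ref{Lemma:free-condensed}, the sets of bounded norm contained in a finite subsum. This bornological group is sparse.

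Let $K_{i+1}\to P_i\to K_i$ be the short exact sequences of a resolution as in the statement, with $K_0=\underline G$. They remain exact after evaluation at $\ast$, and we check that they become strict. A map from a profinite set to $K_i$ lifts to $P_i$ after passing to a cover, so bounded sets lift. Suppose that $B\subseteq K_{i+1}(\ast)$ is contained in the image of $f:S\to P_i$, and let $S'$ be the closure of $f^{-1}(B)$ in $S$. The composite $S'\to K_i$ vanishes at a dense set of points. Now $K_i$ embeds in $\underline G$ or in a direct sum of groups $\underline{A(X_+)}$, and all these topological groups are Hausdorff. Hence the composite is zero, and $B$ is bounded in $K_{i+1}(\ast)$. Proposition \ref{Proposition:obstruction} shows that the resolution does not terminate.

The last assertion follows because there are enough projective condensed abelian groups, and each is a retract of a direct sum of groups $\Z[\underline X]$ with $X$ extremally disconnected \cite[Lecture II]{Sc}.
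\end{proof}

\section{Pro-Lie groups as coefficients\label{Section:pro-Lie}}

Recall that a Polish abelian group is \emph{pro-Lie} if it is the limit of an inverse sequence of groups $\R^a\oplus\T^b\oplus D$, with $a,b\in\omega$ and $D$ countable discrete. These groups can be taken to be quotients of the given one; see \cite{CCL}.

\subsection{Injective dimension}

\begin{theorem}\label{Theorem:injective}
Let $H$ be a nonzero abelian group that is locally compact or pro-Lie Polish. For every $n\geq1$ there is a countable $k_\omega$-group $M$ with $\Ext^n_\ws(M,H)\neq0$. In particular, $H$ has infinite injective dimension.
\end{theorem}

\begin{proof}
We first find a continuous homomorphism $H\to E$, where $E$ is $\T$ or a nonzero discrete group, such that every null sequence in $E$ is the image of a null sequence in $H$. If $H$ is pro-Lie Polish, then it has such a group $E$ as a quotient, and null sequences lift along quotient maps of metrizable groups. If $H$ is locally compact and not connected, then it has a proper open subgroup, and we take the quotient by it. If $H$ is locally compact and connected, then its one-parameter subgroups generate a dense subgroup \cite[Theorem 25.20]{HR}. A nonzero character $H\to\T$ is therefore nonzero on one of them, and null sequences lift along this one-parameter subgroup.

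For $M$ as in Proposition \ref{Proposition:Koszul}, formula \eqref{Equation:top} shows that $\Ext^n_\ws(M,H)\to\Ext^n_\ws(M,E)$ is surjective. It thus suffices to choose $M$ with $\Ext^n_\ws(M,E)\neq0$.

Suppose that $E$ is discrete. Pick a cyclic subgroup $C\subseteq E$ of infinite or prime order. Choose the primes $p_j$ different from the order of $C$, and let $f_j=t_j-p_j$. Since $M$ is torsion-free, $\Ext^n_\ws(M,E)\cong M\otimes E$ contains $M\otimes C\neq0$.

Suppose that $E=\T$. Let $f_j=p_jt_j^2-t_j+p_j$, and let $\zeta_j$ be a root of $f_j$. The two roots are complex conjugates with product $1$, so $|\zeta_j|=1$. Assume that $\Ext^n_\ws(M,\T)=0$. We have $c_0(\Gamma,\T)=c_0(\Gamma,\R)/c_0(\Gamma,\Z)$, where $\Gamma=\Z^n$ and $c_0(\Gamma,\Z)$ is countable. By \eqref{Equation:top}, the real vector space $c_0(\Gamma,\R)/\sum_jf_jc_0(\Gamma,\R)$ is countable, and hence zero. By the open mapping theorem there is a constant $\kappa$ such that each $\varphi\in c_0(\Gamma,\C)$ can be written as $\sum_jf_j\psi_j$ with $\|\psi_j\|_\infty\leq\kappa\|\varphi\|_\infty$.

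Let $Q=\{1,\ldots,L\}^n$, and put $\lambda(\psi)=\sum_{\gamma\in Q}\zeta^{-\gamma}\psi(\gamma)$. Shifting the box gives
\[
|\lambda(t_j\psi)-\zeta_j\lambda(\psi)|\leq2L^{n-1}\|\psi\|_\infty.
\]
As $f_j(\zeta_j)=0$, it follows that $|\lambda(\varphi)|\leq\kappa'L^{n-1}\|\varphi\|_\infty$ for all $\varphi\in c_0(\Gamma,\C)$, with $\kappa'$ independent of $L$. Taking $\varphi(\gamma)=\zeta^\gamma$ on $Q$ and $\varphi=0$ elsewhere gives $L^n\leq\kappa'L^{n-1}$ for every $L$, which is absurd.
\end{proof}

\subsection{Vanishing of higher extensions}

Theorems \ref{Theorem:infinite} and \ref{Theorem:injective} cannot be witnessed by a pair of locally compact Polish groups. Indeed, we have the following.

\begin{theorem}\label{Theorem:vanishing}
If $G$ is a locally compact Polish abelian group and $H$ is a pro-Lie Polish abelian group, then $\Ext^n_\ws(G,H)=0$ for all $n\geq2$.
\end{theorem}

We use the following results of Clausen and Scholze \cite[Lectures III and IV]{Sc}. For $q\geq1$, the condensed group $\Ext^q(\Z[\underline X],\underline H)$ vanishes if $X$ is compact Hausdorff and $H=\R$, and also if $X$ is profinite and $H$ is discrete. For locally compact abelian groups $G$ and $H$, the condensed group $\Ext^n(\underline G,\underline H)$ vanishes for $n\geq2$.

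Below, $K_i$ and $P_i=A(K_i)$ are the terms of the canonical resolution of a locally compact Polish group $G$. All of them are $k_\omega$-spaces.

\begin{lemma}\label{Lemma:basic-vanishing}
For $n\geq2$ we have $\Ext^n_\ws(G,\R)=0$. If $G$ is profinite, then the compact subsets of each $K_i$ are profinite, and $\Ext^n_\ws(G,D)=0$ for $n\geq2$ and every discrete group $D$.
\end{lemma}

\begin{proof}
If clopen sets separate the points of $X$, then continuous homomorphisms to $\Z$ separate the points of $A(X)$. By induction, this proves the assertion about compact subsets.

Let $H=\R$, or let $H=D$ if $G$ is profinite. Let $(X_j)$ be a $k_\omega$-decomposition of $K_i$ with $0\in X_0$. Then $\underline{P_i}$ is the increasing union of the groups $\underline{A(X_j)}$. These are retracts of $\Z[\underline{X_j}]$ by Lemma \ref{Lemma:free-condensed}, so they have no higher $\Ext$ into $\underline H$. The restriction maps $C_\ast(X_{j+1},H)\to C_\ast(X_j,H)$ are surjective. Hence the Milnor exact sequence gives $\Ext^q(\underline{P_i},\underline H)=0$ for $q\geq1$, and $\Hom(\underline{P_i},\underline H)=\Hom(P_i,H)$. The resolution $\underline{P_\bullet}\to\underline G$ therefore computes the condensed $\Ext$, and $\Ext^n_\ws(G,H)\cong\Ext^n(\underline G,\underline H)$.
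\end{proof}

\begin{lemma}\label{Lemma:profinite}
Theorem \ref{Theorem:vanishing} holds when $G$ is profinite.
\end{lemma}

\begin{proof}
By the description of projective resolutions in \cite{CCL}, there is a short exact sequence of Polish groups $Q_1\to Q_0\to H$ in which $Q_0$ and $Q_1$ are countable products of copies of $\R$ and of countable discrete free groups. The functor $\Ext^n_\ws(G,-)$ commutes with products, so it vanishes on $Q_0$ and $Q_1$ for $n\geq2$ by Lemma \ref{Lemma:basic-vanishing}.

Each $K_i$ is a regular Lindel\"of space and a countable union of profinite sets. It is thus paracompact of covering dimension zero. By Michael's zero-dimensional selection theorem \cite{Mi}, every continuous map $K_i\to H$ lifts along the open surjection $Q_0\to H$. Hence
\[
\Hom(P_\bullet,Q_1)\to\Hom(P_\bullet,Q_0)\to\Hom(P_\bullet,H)
\]
is a short exact sequence of complexes, and its long exact sequence gives the conclusion.
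\end{proof}

Call a $k_\omega$-space \emph{strongly connected} if each of its compact subsets is contained in a compact connected subset. This property holds for connected locally compact Polish abelian groups. It passes to retracts, and from $X$ to $A(X)$. The next proof uses the idea behind Scheffer's theorem \cite{Sch} on maps that are homotopic to homomorphisms.

\begin{lemma}\label{Lemma:lift}
Let $K$ be a strongly connected $k_\omega$-group, and let $K'$ be the kernel of $\pi:A(K)\to K$. Then $K'$ is strongly connected, and $C_\ast(K',\R)\to C_\ast(K',\T)$ is bijective.
\end{lemma}

\begin{proof}
Put $P=A(K)$. The map $\rho(a)=a-[\pi(a)]$ retracts $P$ onto $K'$. Hence $K'$ is strongly connected, which also gives injectivity. For surjectivity, let $f_0\in C_\ast(K',\T)$, and put
\[
f=f_0\circ\rho,\qquad w(a,b)=f(a)+f(b)-f(a+b).
\]

Let $Y\subseteq P$ be compact and connected with $0\in Y$. In the uniform topology, $C_\ast(Y,\R)$ is identified with an open, and hence closed, subgroup of $C_\ast(Y,\T)$. The continuous map $Y\to C_\ast(Y,\T)$, $b\mapsto w(\cdot,b)$, sends $0$ to $0$, and therefore takes values in this subgroup. Thus $w$ has a unique continuous pointed lift to $\R$ on $Y\times Y$. These lifts combine to a continuous lift $c:P\times P\to\R$.

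By uniqueness of lifts on connected spaces, $c$ is a normalized symmetric $2$-cocycle. It defines a weak-split extension with kernel $\R$ and quotient $P$, which splits because $P$ is projective. Hence $c(a,b)=\varphi(a)+\varphi(b)-\varphi(a+b)$ for some $\varphi\in C_\ast(P,\R)$, and $\chi=f-(\varphi\bmod\Z)$ is a continuous character of $P$.

The function $f$ vanishes on the generators $[x]$, since $\rho$ does. Thus $\chi$ is the reduction modulo $\Z$ of the continuous homomorphism $\tilde\chi:P\to\R$ with $\tilde\chi([x])=-\varphi([x])$. The restriction of $\tilde\chi+\varphi$ to $K'$ is a lift of $f_0$.
\end{proof}

\begin{lemma}\label{Lemma:connected}
Theorem \ref{Theorem:vanishing} holds when $G$ is connected.
\end{lemma}

\begin{proof}
Write $H$ as the limit of an inverse sequence of abelian Lie groups $H_j$, with Lie algebras $\mathfrak h_j$. By Lemma \ref{Lemma:lift} and induction, for $i\geq1$ every continuous pointed map $K_i\to H_j$ has a unique continuous pointed lift along $\exp:\mathfrak h_j\to H_j$. Put $\mathfrak h=\lim_j\mathfrak h_j$, which is isomorphic to $\R^\alpha$ for some $\alpha\leq\omega$. Passing to the limit, $\Hom(P_i,\mathfrak h)\to\Hom(P_i,H)$ is an isomorphism for $i\geq1$. For $n\geq2$ we obtain $\Ext^n_\ws(G,H)\cong\Ext^n_\ws(G,\R)^\alpha=0$.
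\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem:vanishing}]
Let $G_0$ be the identity component of $G$. Choose an open subgroup $U\subseteq G$ such that $U/G_0$ is profinite. The extension $G_0\to U\to U/G_0$ is weak-split by Michael's selection theorem, and $U\to G\to G/U$ is weak-split because $G/U$ is discrete. The conclusion follows from the long exact sequences, Lemmas \ref{Lemma:profinite} and \ref{Lemma:connected}, and the inequality $\pd(G/U)\leq1$.
\end{proof}

The proof uses local compactness of $G$ to keep the canonical resolution within $k_\omega$-groups. We do not know whether this hypothesis can be relaxed.

\begin{problem}
Does $\Ext^n_\ws(G,H)$ vanish for $n\geq2$ for all pro-Lie Polish abelian groups $G$ and $H$?
\end{problem}

\end{document}
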